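\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}

\title{A short proof of the Lindblad approximation\\ for spin relaxation in quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We consider a fixed spin-$\frac12$ particle in a constant magnetic field, coupled with strength $g$ to photons that are initially in the vacuum. Amour and Nourrigat proved that its reduced dynamics stays within $Cg^2$ of a Lindblad (GKLS) dynamics at all positive times. We give a short proof of this theorem, with an explicit constant $C$. It rests on one a priori bound for annihilation operators and one differentiation of a corrected average. No equation with memory is derived, so there is no Born or Markov step to control.
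\end{abstract}

\parindent=0pt
\parskip 5pt

\section{Introduction and statement of the result.}\label{s1}

\subsection{Introduction.}

A spin in a constant magnetic field precesses about the field and relaxes toward equilibrium. In Bloch's description of nuclear magnetic resonance \cite{BL}, the relaxation is put in by hand through damping terms. In quantum electrodynamics the Hamiltonian already contains a relaxation mechanism, since the spin can emit photons. Amour and Nourrigat \cite{AN} made this quantitative for the model of Cohen-Tannoudji, Dupont-Roc and Grynberg \cite{CDG}. The purpose of this article is to give a simpler proof of their theorem.

The model is described in Section \ref{s2}. Its Hamiltonian $H(g)$ acts in ${\cal H}_{ph}\otimes{\cal H}_{sp}$, where ${\cal H}_{ph}$ is the photon Fock space, with vacuum $\Psi_0$, and ${\cal H}_{sp}=\C^2$. The number $g>0$ is the coupling constant. A spin observable $\sigma\in{\cal L}({\cal H}_{sp})$ evolves into
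$$ S(t,\sigma)=e^{itH(g)}(I\otimes\sigma)e^{-itH(g)}, $$
and its average over the photon vacuum is the matrix $\sigma_0(S(t,\sigma))$ given by
$$ \langle \sigma_0(S(t,\sigma))\xi,\eta\rangle=\langle S(t,\sigma)(\Psi_0\otimes\xi),\Psi_0\otimes\eta\rangle,\qquad \xi,\eta\in{\cal H}_{sp}. $$
Scalar products are antilinear in the second variable. The theorem of \cite{AN} is the estimate
\be\label{approx} \Vert\sigma_0(S(t,\sigma))-e^{tg^2L}\gamma_t\sigma\Vert\leq Cg^2\Vert\sigma\Vert,\qquad t>0, \ee
where $\gamma_t$ is the Larmor precession, $L$ is a generator of the form found by Gorini, Kossakowski and Sudarshan \cite{GKS} and by Lindblad \cite{Lind}, and $C$ depends on neither $t$ nor $g$.

Approximations of this kind go back to the weak coupling limit of Davies \cite{Dav}, in which $g^2t$ stays bounded. At positive temperature, Merkli \cite{Mer} obtained an error of order $g^2$ for all times by resonance theory. See also \cite{DRK} for the large time limit in spin-boson models and \cite{AN2} for Pauli-Fierz operators.

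The proof of (\ref{approx}) in \cite{AN} starts from an equation with memory. The past values of the spin are replaced by present ones, which is the Markov approximation. The resulting error is controlled by estimating commutators of field and spin operators at different times and by substituting the field equation again. A second error appears when the memory integral is extended to infinity.

Another route is provided by the bounds of Mozgunov and Lidar \cite{ML} and of Nathan and Rudner \cite{NR} for Gaussian baths, recently extended to all orders by Agerskov and Nathan \cite{AgN}. In \cite{NR,AgN}, Wick's theorem is applied to the full time-ordered propagator to get an equation with memory. A Born approximation and a Markov approximation follow, each with its own remainder. Pei and Chen \cite{PC} combine such bounds with a relaxation hypothesis to obtain time-uniform estimates of order $g^2$ for thermal baths.

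Our proof involves the state at one time only. We first show that applying $n$ annihilation operators of the local field to this state gives a vector of norm ${\cal O}(g^n)$, uniformly in time. We then add to the average of a spin observable a corrector, chosen so that the term of order $g$ in the derivative cancels exactly. What is left is $g^2$ times a double commutator, quadratic in the field. Its vacuum part is $L$. Its normally ordered part is the only remainder in the equation, and it is small by the case $n=2$ of the first bound.

The corrector is borrowed from the perturbed test function method for random differential equations \cite{Kur,PSV,Kus}. It may also be viewed as the first order term of a Schrieffer-Wolff transformation \cite{SW}. The case $n=1$ of our a priori bound is the usual consequence of the pull-through formula and is implicit in \cite[Proposition 4.2]{AN}. The eigenvalues of $L$ and their use in the last integration are as in \cite{AN}. We prove all of these facts below, and use no result of \cite{AN}.

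\subsection{The GKLS operator and the main estimate.}

{\it Photon correlations.} Let $\chi\in{\cal S}(\R)$ be the ultraviolet cutoff of the model. The field enters the statement through the function
\be\label{u} u(t)=\int_\R J(\rho)e^{-it\rho}d\rho,\qquad J(\rho)=\frac{|\chi(\rho)|^2}{3\pi^2}\max(\rho,0)^3. \ee
We have $u(-t)=\overline{u(t)}$, and three integrations by parts give $u(t)={\cal O}((1+|t|)^{-3})$. Hence the following quantities are finite:
\be\label{kappa} \kappa(r)=\int_r^\infty|u(t)|\,dt,\qquad M_0=\kappa(0),\qquad M_1=\int_0^\infty\kappa(r)\,dr. \ee

{\it Larmor precession.} Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The external field is $(0,0,\beta)$ with $\beta>0$, and $\gamma_t\sigma=e^{it\beta\sigma_3}\sigma e^{-it\beta\sigma_3}$. The matrices $\sigma(0)=\sigma_3$ and $\sigma(\pm1)=(\sigma_1\pm i\sigma_2)/\sqrt2$ satisfy
\be\label{gamma} \sigma(m)^\star=\sigma(-m),\qquad \gamma_t\sigma(m)=e^{2im\beta t}\sigma(m). \ee
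Sums over $m$ run over $\{-1,0,1\}$, and sums over $j$ or $l$ over $\{1,2,3\}$.

{\it The GKLS operator.} Put
$$ d_m=\int_0^\infty u(t)e^{2im\beta t}dt,\qquad H_L=\sum_m({\rm Im}\,d_m)\,\sigma(m)\sigma(m)^\star. $$
With $[A,B]_+=AB+BA$, the operator of \cite{AN} is
\be\label{L} LA=\sum_m({\rm Re}\,d_m)\Big(\sigma(m)A\sigma(m)^\star-\frac12[A,\sigma(m)\sigma(m)^\star]_+\Big)-\frac i2[A,H_L]. \ee
Expanding the commutators shows that it can also be written
\be\label{L2} LA=\frac12\sum_m\Big(d_m\,[\sigma(m),A]\,\sigma(m)^\star-\overline{d_m}\,\sigma(m)\,[\sigma(m)^\star,A]\Big). \ee

We assume the Fermi Golden Rule condition
$$ \chi(2\beta)>0, \leqno (FGR) $$
so that the rate $\Gamma=\pi J(2\beta)$ is positive. Let $e_{pq}$ be the $2\times2$ matrix units.

\begin{prop}\label{spectre} We have $LI=0$. Each of $e_{11}$, $e_{12}$, $e_{21}$ is an eigenvector of $L$, with an eigenvalue $\mu$ satisfying ${\rm Re}\,\mu\leq-\Gamma$ and $|\mu|\leq2M_0$.
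\end{prop}

The short computation is in Section \ref{s3}. The main result, proved in Section \ref{s4}, is Theorem 1.2 of \cite{AN} with a value for the constant.

\begin{theo}\label{main} Let $\beta>0$ and assume (FGR). Then (\ref{approx}) holds for every $g>0$, every $t>0$ and every $\sigma\in{\cal L}({\cal H}_{sp})$, with $C=432\,M_0M_1/\Gamma$.
\end{theo}

\section{The model.}\label{s2}

{\it Photons.} The space ${\cal H}_{ph}$ is the symmetric Fock space over the functions $f\in L^2(\R^3,\C^3)$ such that $k\cdot f(k)=0$. Let $\omega$ be multiplication by $|k|$, let $H_{ph}={\rm d}\Gamma(\omega)$, and let $N$ be the number operator. The annihilation and creation operators and the Segal field $\Phi_S(f)=(a(f)+a^\star(f))/\sqrt2$ have the following standard properties \cite[Section X.7]{RS}:
$$ a(f)\Psi_0=0,\qquad [a(f),a(h)]=0,\qquad [a(f),a^\star(h)]=\langle h,f\rangle, $$
$$ e^{itH_{ph}}\Phi_S(f)e^{-itH_{ph}}=\Phi_S(e^{it\omega}f), $$
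\be\label{N} \Vert a(f)\phi\Vert,\ \Vert a^\star(f)\phi\Vert\leq\Vert f\Vert\,\Vert(N+1)^{1/2}\phi\Vert. \ee
The components of the magnetic field at the origin are the operators $\Phi_S(B_j)$, where
$$ B_j(k)=\frac{i\chi(|k|)|k|^{1/2}}{(2\pi)^{3/2}}\,\frac{k\times e_j}{|k|} $$
and $(e_j)$ is the canonical basis of $\R^3$. The mean of $(k\times e_j)\cdot(k\times e_l)$ over the unit sphere is $\frac23\delta_{jl}$. Polar coordinates therefore give
\be\label{corr} \langle B_l,e^{it\omega}B_j\rangle=\delta_{jl}\,u(t). \ee

{\it The Hamiltonian.} We omit tensor factors equal to the identity and set
$$ H(g)=H_0+g\sum_j\Phi_S(B_j)\otimes\sigma_j,\qquad H_0=H_{ph}+\beta\sigma_3. $$
Since $\omega^{-1/2}B_j\in L^2$, each $\Phi_S(B_j)$ is bounded relative to $H_{ph}^{1/2}$ \cite[Lemma I.6]{BFS}. By the Kato-Rellich theorem, $H(g)$ is selfadjoint on $D(H_0)$ for every $g$.

{\it Interaction picture.} Write
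$$ b_j(s)=\frac{a(e^{is\omega}B_j)}{\sqrt2},\qquad \Phi_j(s)=b_j(s)+b_j(s)^\star,\qquad \sigma_j^s=\gamma_s\sigma_j, $$
and $V(s)=\sum_j\Phi_j(s)\otimes\sigma_j^s$. By (\ref{corr}),
\be\label{ccr} [b_j(s),b_l(t)^\star]=\tfrac12\delta_{jl}\,u(s-t). \ee
For a unit vector $\xi\in{\cal H}_{sp}$, let $\psi(t)=e^{itH_0}e^{-itH(g)}(\Psi_0\otimes\xi)$. As $\psi(0)\in D(H_0)$, we have
\be\label{schr} \psi'(t)=-igV(t)\psi(t). \ee

{\it Domains.} Let ${\cal D}=\bigcap_pD(N^p)$, with the norms $\Vert(N+1)^p\cdot\Vert$. By (\ref{N}), the operators $b_j(s)$, $b_j(s)^\star$ and $V(s)$ act continuously in ${\cal D}$ and depend continuously on $s$. The $n$-th term of the Dyson series of (\ref{schr}) has at most $n$ photons and, by (\ref{N}), norm at most $(Kg|t|)^n/\sqrt{n!}$ for some constant $K$. The series thus converges in ${\cal D}$, locally uniformly in $t$, to a solution of (\ref{schr}). This solution is $\psi$, because $V(t)$ is symmetric and so the difference of two solutions has constant norm. Hence $\psi\in C^1(\R,{\cal D})$, and all the operator identities below are used on ${\cal D}$.

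\section{Spectrum of the GKLS operator.}\label{s3}

{\it Proof of Proposition \ref{spectre}.} Since $J$ is continuous and $u$ is integrable, Fourier inversion gives
$$ 2\,{\rm Re}\,d_m=\int_\R u(t)e^{2im\beta t}dt=2\pi J(2m\beta). $$
Thus ${\rm Re}\,d_1=\Gamma$ and ${\rm Re}\,d_0={\rm Re}\,d_{-1}=0$. Inserting $\sigma(1)=\sqrt2\,e_{12}$ and $\sigma(-1)=\sqrt2\,e_{21}$ in (\ref{L}), we find
$$ LA=\begin{pmatrix}2\Gamma(A_{22}-A_{11})&\nu A_{12}\\ \overline\nu A_{21}&0\end{pmatrix},\qquad \nu=-\overline{d_1}-d_{-1}. $$
So $LI=0$, and $e_{11}$, $e_{12}$, $e_{21}$ have the eigenvalues $-2\Gamma$, $\nu$, $\overline\nu$. The bounds follow from ${\rm Re}\,\nu=-\Gamma$ and $|d_m|\leq M_0$. $\Box$

\section{Proof of Theorem \ref{main}.}\label{s4}

Proposition \ref{annih} is the a priori bound. Proposition \ref{correc} uses it to show that a corrected average obeys the GKLS equation up to ${\cal O}(g^4)$. The theorem then follows by integrating a scalar differential inequality.

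\begin{prop}\label{annih} For $n\geq0$ and $0\leq t\leq s_1,\dots,s_n$, we have
$$ \Vert b_{j_1}(s_1)\cdots b_{j_n}(s_n)\psi(t)\Vert\leq\prod_{i=1}^n\frac g2\,\kappa(s_i-t). $$
\end{prop}

{\it Proof.} We use induction on $n$, the case $n=0$ being $\Vert\psi(t)\Vert=1$. For $n\geq1$, let $Q$ be the product of the $n$ operators and $Q_i$ the same product without its $i$-th factor. By (\ref{schr}) and (\ref{ccr}), the vector $\phi(r)=Q\psi(r)$ satisfies
$$ \phi'(r)=-igV(r)\phi(r)-\frac{ig}2\sum_{i=1}^nu(s_i-r)\,\sigma_{j_i}^r\,Q_i\psi(r),\qquad\phi(0)=0. $$
The first term on the right does not contribute to the derivative of $\Vert\phi(r)\Vert^2$, because $V(r)$ is symmetric. Together with the induction hypothesis, this gives
$$ \Vert\phi(t)\Vert\leq\int_0^t\sum_{i=1}^n\frac g2|u(s_i-r)|\,\Vert Q_i\psi(r)\Vert\,dr\leq\int_0^t\frac d{dr}\prod_{i=1}^n\frac g2\,\kappa(s_i-r)\,dr. $$
The last integral is at most the value of the product at $r=t$. $\Box$

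Write $E_t(X)=\langle X\psi(t),\psi(t)\rangle$. We need two consequences of Proposition \ref{annih}, for $0\leq t\leq s$ and any spin matrix $Y$:
\begin{align}
|E_t(\Phi_j(s)\otimes Y)|&\leq g\,\kappa(s-t)\,\Vert Y\Vert,\label{one}\\
|E_t(W_{jl}(s,t)\otimes Y)|&\leq g^2M_0\,\kappa(s-t)\,\Vert Y\Vert.\label{two}
\end{align}
Here $W_{jl}(s,t)$ is the normally ordered product of $\Phi_j(s)$ and $\Phi_l(t)$:
$$ W_{jl}(s,t)=b_j(s)^\star b_l(t)^\star+b_j(s)^\star b_l(t)+b_l(t)^\star b_j(s)+b_j(s)b_l(t). $$
To obtain these bounds, move the creation operators in each term to the other side of the scalar product and apply the Cauchy-Schwarz inequality.

\begin{prop}\label{correc} For $A\in{\cal L}({\cal H}_{sp})$ and $t\geq0$, set
$$ y(t)=E_t(A)+ig\int_t^\infty E_t([V(s),A])\,ds. $$
Then $y(0)=\langle A\xi,\xi\rangle$, and
\begin{align}
|y(t)-E_t(A)|&\leq6g^2M_1\Vert A\Vert,\label{close}\\
|y'(t)-g^2E_t(LA)|&\leq36g^4M_0M_1\Vert A\Vert.\label{ode}
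\end{align}
\end{prop}

{\it Proof.} We have $[V(s),A]=\sum_j\Phi_j(s)\otimes[\sigma_j^s,A]$. This operator has zero average at $t=0$, which gives $y(0)$. The bound (\ref{close}) follows from (\ref{one}) and (\ref{kappa}).

By (\ref{schr}), $\frac d{dt}E_t(X)=igE_t([V(t),X])$ for $X=A$ and for $X=[V(s),A]$. When $y$ is differentiated, the term coming from the lower limit of the integral cancels the derivative of $E_t(A)$. Therefore
\be\label{deriv} y'(t)=-g^2\int_t^\infty E_t\big([V(t),[V(s),A]]\big)\,ds. \ee
Differentiation under the integral is allowed because the integrand in (\ref{deriv}) is continuous and, by (\ref{two}) and (\ref{wick}) below, is ${\cal O}((1+s-t)^{-2})$.

According to (\ref{ccr}), the products $\Phi_j(s)\Phi_l(t)$ and $\Phi_l(t)\Phi_j(s)$ are obtained by adding to $W_{jl}(s,t)$ the scalars $\frac12\delta_{jl}u(s-t)$ and $\frac12\delta_{jl}\overline{u(s-t)}$ respectively. Hence
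\be\label{wick} [V(t),[V(s),A]]=\sum_{j,l}W_{jl}(s,t)\otimes[\sigma_l^t,[\sigma_j^s,A]]-\Lambda(s,t), \ee
with the spin matrix
$$ \Lambda(s,t)=\frac12\sum_j\Big(u(s-t)\,[\sigma_j^s,A]\,\sigma_j^t-\overline{u(s-t)}\,\sigma_j^t\,[\sigma_j^s,A]\Big). $$
The identity $\sum_j\sigma_j\otimes\sigma_j=\sum_m\sigma(m)\otimes\sigma(-m)$ and (\ref{gamma}) give
$$ \sum_j\sigma_j^s\otimes\sigma_j^t=\sum_me^{2im\beta(s-t)}\sigma(m)\otimes\sigma(m)^\star. $$
Insert this in $\Lambda(s,t)$ and change $m$ into $-m$ in the term containing $\overline u$. Comparison with (\ref{L2}) shows that $\int_t^\infty\Lambda(s,t)\,ds=LA$. So $\Lambda$ contributes exactly $g^2E_t(LA)$ to (\ref{deriv}). By (\ref{two}), each of the nine other terms of (\ref{wick}) contributes at most $4g^4M_0M_1\Vert A\Vert$ in modulus. This proves (\ref{ode}). $\Box$

{\it End of the proof of Theorem \ref{main}.} Let $A$ be one of $e_{11}$, $e_{12}$, $e_{21}$, with eigenvalue $\mu$. Since $|\mu|\leq2M_0$, the bounds (\ref{close}) and (\ref{ode}) give
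$$ |y'(t)-g^2\mu\,y(t)|\leq48g^4M_0M_1. $$
Since ${\rm Re}\,\mu\leq-\Gamma$, it follows that
$$ |y(t)-e^{tg^2\mu}y(0)|\leq48g^4M_0M_1\int_0^te^{-g^2\Gamma r}dr\leq48g^2M_0M_1/\Gamma. $$
Using (\ref{close}) again, and $\Gamma\leq M_0$, we get
\be\label{fin} \big|E_t(A)-\langle(e^{tg^2L}A)\xi,\xi\rangle\big|\leq54g^2M_0M_1/\Gamma. \ee
For $A=I$ the left side vanishes. An arbitrary matrix can be written
$$ A=A_{22}I+(A_{11}-A_{22})e_{11}+A_{12}e_{12}+A_{21}e_{21}, $$
so it satisfies (\ref{fin}) with the right side multiplied by $4\Vert A\Vert$.

Now fix $t>0$ and take $A=\gamma_t\sigma$. Then $\Vert A\Vert=\Vert\sigma\Vert$ and, by the definition of $\psi(t)$, $E_t(A)=\langle\sigma_0(S(t,\sigma))\xi,\xi\rangle$. Finally, every matrix $T$ satisfies $\Vert T\Vert\leq2\sup_{\Vert\xi\Vert=1}|\langle T\xi,\xi\rangle|$. This yields (\ref{approx}) with $C=432\,M_0M_1/\Gamma$. $\Box$

\end{document}
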